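\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{theoremstar}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{theorem}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Ohat}{\widehat{\mathcal{O}}}
\newcommand{\bbD}{\mathbf{D}}
\newcommand{\bbP}{\mathbf{P}}
\newcommand{\bbR}{\mathbf{R}}
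\newcommand{\rmC}{\mathrm{C}}
\newcommand{\rmK}{\mathrm{K}}
\newcommand{\sfF}{\mathsf{F}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\Dfm}{\mathbf{Dfm}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\wotimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Cohomology of arithmetic families of $(\varphi,\Gamma)$-modules\\ on proper rigid spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the finiteness theorem of Kedlaya, Pottharst, and Xiao from a $p$-adic field to an arbitrary proper rigid analytic space over it. For an affinoid family of relative $(\varphi,\Gamma)$-modules, the cohomology and the cyclotomic Iwasawa cohomology are perfect complexes, the latter over the full distribution algebra. Both commute with base change and obey an Euler--Poincar\'e formula, and both satisfy duality when the space is smooth. As an application, Iwasawa cohomology along any $p$-adic Lie cover of the space is coadmissible.
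\end{abstract}

\tableofcontents

\section{Introduction}

Let $K$ be a finite extension of $\Qp$. The cohomology of a $p$-adic representation of its Galois group is governed by three theorems of Tate: finiteness, the Euler--Poincar\'e formula, and local duality. Herr recast these in the language of $(\varphi,\Gamma)$-modules, and Liu \cite{liu} showed that they persist for all $(\varphi,\Gamma)$-modules over the Robba ring, \'etale or not.

A $(\varphi,\Gamma)$-module can be made to vary in two independent ways. In an \emph{arithmetic} family the coefficient field $\Qp$ is replaced by an affinoid algebra $A$, as happens on eigenvarieties. Kedlaya, Pottharst, and Xiao \cite{kpx} proved that the cohomology of such a family is a perfect complex over $A$, and that its Iwasawa cohomology is a perfect complex over the distribution algebra $\calR_A^\infty(\Gamma_K)$. They also established base change, duality, and the Euler--Poincar\'e formula for both complexes. In a \emph{geometric} family the base field $K$ is replaced by a rigid space $X$. The resulting relative $(\varphi,\Gamma)$-modules of Kedlaya and Liu \cite{kl1,kl2} include all $\Qp$-local systems on $X$, also those without a lattice. Their cohomology is finite-dimensional when $X$ is smooth and proper \cite{kl3}.

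In this paper we allow both variations at once, and we allow $X$ to be singular. The outcome is the following theorem, whose terms are defined in \S\ref{S:families}. For $X=\Spa K$ it reduces to the cohomological assertions of the main theorem of \cite{kpx}.

\begin{theoremstar}
Let $X$ be a proper rigid analytic space of dimension $n$ over $K$, and let $e(X)$ be the Euler characteristic of its geometric $p$-adic \'etale cohomology. Let $A$ be a $\Qp$-affinoid algebra, put $\Lambda_A=\calR^\infty_A(\Gamma_K)$, and let $M$ be a family of $(\varphi,\Gamma)$-modules of rank $d$ on $X$ over $A$.
\begin{itemize}
\item[(1)] We have $\RG(X,M)\in\bbD^{[0,2n+2]}_\perf(A)$ and $\RG_\Iw(X,M)\in\bbD_\perf^{[0,2n+2]}(\Lambda_A)$.
\item[(2)] For every homomorphism $A\to A'$ of affinoid algebras, the natural maps
\[
\RG(X,M)\Lotimes_AA'\to\RG(X,M_{A'}),\qquad
\RG_\Iw(X,M)\Lotimes_{\Lambda_A}\Lambda_{A'}\to\RG_\Iw(X,M_{A'})
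\]
are isomorphisms.
\item[(3)] Both complexes have Euler characteristic $-[K:\Qp]\,d\,e(X)$.
\item[(4)] If $X$ is smooth of pure dimension $n$ and $M^*=M^\vee(n+1)$, then the cup product induces isomorphisms
\begin{align*}
\RG(X,M^*)&\cong\RHom_A(\RG(X,M),A)[-2n-2],\\
\RG_\Iw(X,M^*)&\cong\RHom_{\Lambda_A}(\RG_\Iw(X,M),\Lambda_A)^\iota[-2n-2].
\end{align*}
\end{itemize}
\end{theoremstar}

Part (1) is false without properness, and part (4) is false without smoothness (Remark~\ref{R:sharp}).

Perfectness and base change for $\RG(X,M)$ hold in fact over any Banach algebra, commutative or not. We give one application of this: for every torsor over $X$ under a compact $p$-adic Lie group, the Iwasawa cohomology along the torsor is coadmissible (Theorem~\ref{T:towers}). For such general towers we prove perfectness only over each Banach completion of the distribution algebra, and not over the distribution algebra itself.

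In dimension zero, the results of \cite{kpx} have been extended to other coefficient rings by Bellovin \cite{bellovin}, Mikami \cite{mikami1,mikami2}, and Jain \cite{jain}. In higher dimension, the closest works besides \cite{kl3} are the following. Ansch\"utz, Le Bras, and Mann \cite{alm} obtain finiteness and duality for smooth proper morphisms from a six-functor formalism on the Fargues--Fontaine curve. That formalism accommodates coefficients, and we expect that for smooth $X$ it also yields perfectness, base change, and duality for $\RG(X,M)$. Li, Nizio\l, Reinecke, and Zavyalov \cite{lnrz} attach a perfect complex on the curve to a $\Qp$-local system on any proper rigid space over an algebraically closed field. Categories combining the two kinds of variation have been studied by Tong \cite{tong}. To our knowledge, in positive dimension the statements on Iwasawa cohomology of families, the Euler--Poincar\'e formula, and the case of families on singular spaces are new.

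\subsubsection*{Structure of the paper}

In \S\ref{S:families} we define families and their cohomology, and record a d\'evissage from singular to smooth spaces.

In \S\ref{S:compact} we show that restriction between nested charts is compact up to homotopy. A trick of Achinger \cite{achinger} lets us take the charts to be finite \'etale over polyannuli. There we use the estimates behind the Tate--Sen method, but we do not need to descend the module to an imperfect period ring.

In \S\ref{S:finiteness} we deduce the theorem from one finiteness statement over Banach algebras (Theorem~\ref{T:key}). The passage to the distribution algebra rests on a bound for Betti numbers that is uniform in all cyclotomic twists. The Euler--Poincar\'e formula comes from Heuer's $p$-adic Simpson correspondence and the Riemann--Roch theorem on the special fiber of a formal model.

In \S\ref{S:proof} we prove Theorem~\ref{T:key} by the Cartan--Serre method of nested covers, which was brought into this subject in \cite{scholze,kl3}. In \S\ref{S:towers} we treat $p$-adic Lie towers.

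\subsubsection*{Notation}

Let $C$ be a completed algebraic closure of $\Qp$, and let $F\subset C$ be the completion of $\Qp(\mu_{p^\infty})$. Put $\Gamma_K=\Gal(K(\mu_{p^\infty})/K)$ and $\Gamma=\Gamma_{\Qp}=\Zp^\times$. For $m\geq2$ let $\gamma_m=1+p^m\in\Gamma$. Fix a compatible system $\varepsilon\in F^\flat$ of primitive $p$-power roots of unity, and put $\bar\pi=\varepsilon-1$, $\pi=[\varepsilon]-1$, and $t=\log[\varepsilon]$.

Rigid spaces are quasi-compact and separated. We regard a rigid space $X$ over $K$ as a rigid space over $\pt=\Spa\Qp$, and we put $\overline X=X\times_{\pt}\Spa C$. Thus for proper $X$ the Euler characteristic of $H^*_\et(\overline X,\Qp)$ is $[K:\Qp]e(X)$. An \emph{open} of $X$ is a quasi-compact admissible open. The word \emph{neighborhood} refers to the Berkovich topology.

Banach algebras are over $\Qp$ and need not be commutative; modules are right modules. We write $\bbD_\perf^{[a,b]}(R)$ for the complexes quasi-isomorphic to a complex of finite projective $R$-modules in degrees $[a,b]$.

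\section{Families of $(\varphi,\Gamma)$-modules on rigid spaces}\label{S:families}

\subsection{Period sheaves}

\begin{defn}
Let $X_v$ be the $v$-site of perfectoid spaces over a rigid space $X$ \cite{diamonds}. A \emph{test object} is an affinoid perfectoid $S=\Spa(R,R^+)$ over $X$ which admits a map to $\Spa F$. Test objects form a basis of $X_v$.

Normalize the spectral norm on $R^\flat$ by $|\bar\pi|=p^{-1}$. For $r>0$ put
\[
\Big|\sum_k p^k[y_k]\Big|_r=\sup_kp^{-k}|y_k|^r\qquad\text{on }W(R^{\flat\circ})[1/p,1/[\bar\pi]].
\]
For $I=[s,r]$, let $\BB^I(S)$ be the completion for $\max\{|\cdot|_s,|\cdot|_r\}$. Frobenius is an isomorphism $\varphi:\BB^I\to\BB^{I/p}$. For a Banach algebra $A$ put $\BB_A^I(S)=\BB^I(S)\wotimes_{\Qp}A$.

All intervals are closed, have rational endpoints, and lie in $(0,r_0)$ for a sufficiently small fixed $r_0<1$. Then $\pi$ is a unit with $|\pi^{\pm1}|_r=p^{\mp r}$.
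\end{defn}

We use the following standard facts. For (1)--(3) see \cite[\S\S5.2, 5.5]{kl1} and \cite[Proposition~II.2.1]{fs}; for (4) see \cite[\S\S2.5, 10.1]{ff}; for (5) see \cite[\S1.1]{berger}.

\begin{lemma}\label{L:period}
\begin{itemize}
\item[(1)] The augmented \v Cech complex of $\BB^I$ for a $v$-cover of test objects is exact. For $Z$ profinite, $\BB^I(S\times Z)$ is the ring of continuous maps $Z\to\BB^I(S)$.
\item[(2)] Restriction to a subinterval is injective. If $I\cap J\neq\emptyset$, the sequence $0\to\BB^{I\cup J}\to\BB^I\oplus\BB^J\to\BB^{I\cap J}\to0$ is exact on test objects.
\item[(3)] If $S'\to S$ is finite \'etale, then so is $\BB^I(S)\to\BB^I(S')$, compatibly with base change in $S$ and $I$.
\item[(4)] The ring $\BB^I(C)$ is a principal ideal domain. Each of its nonzero Galois-stable ideals contains a power of $t$.
\item[(5)] Put $\pi_m=\varphi^{-m}(\pi)$. The powers $\pi_m^k$, $k\in\ZZ$, form an orthogonal basis of a closed subring of $\BB^I(F)$, and $|\pi_m^k|_r=p^{-rk/p^m}$. There are $\Gamma$-equivariant projectors $T_m$ onto these subrings, linear over them and compatible with change of $I$. For $m$ large, $\gamma_m-1$ is invertible on $\Ker T_m$. For each $r$, the $|\cdot|_r$-norms of $T_m$ and of this inverse are bounded independently of $m$.
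\end{itemize}
\end{lemma}

Every $\Qp$-Banach space has an orthonormal basis for an equivalent norm. Hence (1)--(3) remain true after applying $\wotimes A$, with ``finite projective'' in place of ``finite \'etale''.

\subsection{Families and their cohomology}

\begin{defn}
A \emph{family of $(\varphi,\Gamma)$-modules on $X$ over $A$} consists of finite projective $\BB^I_A(S)$-modules $M^I(S)$, for all intervals $I$ and test objects $S$, compatible with base change in $S$ and $I$, together with compatible $\varphi$-semilinear bijections $\varphi:M^I(S)\to M^{I/p}(S)$. As in \cite{kl1}, the role of $\Gamma$ is played by the site. We write $M_{A'}$ for the extension of scalars along $A\to A'$.

By Lemma~\ref{L:period}(1), each $M^I$ is a sheaf on $X_v$ without higher cohomology on test objects. For $s\leq r/p$ we put
\begin{equation}\label{E:cohomology}
\RG(X,M)=\Fib\Big(\RG(X_v,M^{[s,r]})\xrightarrow{\varphi-1}\RG(X_v,M^{[s,r/p]})\Big).
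\end{equation}
\end{defn}

\begin{lemma}\label{L:independent}
Shrinking $[s,r]$ induces a quasi-isomorphism on \eqref{E:cohomology}.
\end{lemma}
\begin{proof}
We may argue on a test object and move one endpoint by a factor at most $p$. If $s$ is raised to $s'$, the quotient complex is $M^{[s',r]}/M^{[s,r]}\to M^{[s',r/p]}/M^{[s,r/p]}$. Here $\varphi$ is zero, and restriction is bijective by Lemma~\ref{L:period}(2). If $r$ is lowered to $r'$, the quotient complex is $M^{[s,r']}/M^{[s,r]}\to M^{[s,r'/p]}/M^{[s,r/p]}$. Here restriction is zero and $\varphi$ is bijective.
\end{proof}

\begin{notation}\label{N:topos}
Fix $r_1\in(0,r_0)$ rational with $(p-1)r_1\notin p^\ZZ$, and put $I_0=[r_1/p,r_1]$ and $I_1=[r_1/p,r_1/p]$. Let $\sfF(X)$ be the topos of diagrams $N_0\rightrightarrows N_1$ of sheaves on $X_v$. It is ringed by
\[
\calR_A=\big(\BB_A^{I_0}\rightrightarrows\BB_A^{I_1}\big),
\]
the two arrows being restriction and $\varphi$; we write $\calR=\calR_{\Qp}$. A family $M$ defines an $\calR_A$-module which is locally a summand of a finite free one, and $\RG(X,M)$ is its cohomology in this topos. This supplies cup products and direct images.

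The element $t$ is a unit in $\BB^{I_1}$ and a nonzerodivisor in $\BB^{I_0}$. The quotient $\BB^{I_0}/t$ is identified, through Fontaine's map $\theta$ and a power of $\varphi$, with the structure sheaf $\Ohat$ of $X_v$. So for $A=\Qp$, the quotient $M/t$ is a vector bundle on $X_v$.
\end{notation}

\begin{defn}
Let $X$ be over $K$ and let $A$ be affinoid. Write $\Lambda_A=\calR_A^\infty(\Gamma_K)=\varprojlim_j\Lambda_j$, where $\Lambda_j=\calR_A^{[1/p^j,\infty]}(\Gamma_K)$ for $j$ large, in the notation of \cite{kpx}. These are the rings of functions on an exhaustion of the character space of $\Gamma_K$ over $A$ by finite unions of closed relative discs. Let $\iota$ be the involution induced by $\gamma\mapsto\gamma^{-1}$.

The $\Gamma_K$-torsor $X_{K(\mu_{p^\infty})}\to X$ is trivial over every test object. Twisting $M_{\Lambda_j}$ by this torsor and the character $\gamma\mapsto\gamma^{-1}\in\Lambda_j^\times$ therefore gives a family $\Dfm_j(M)$ over $\Lambda_j$. The \emph{Iwasawa cohomology} of $M$ is
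\[
\RG_\Iw(X,M)=\bbR\varprojlim_j\RG(X,\Dfm_j(M)).
\]
\end{defn}

\begin{remark}\label{R:point}
For $X=\Spa K$ and $A$ affinoid, families are the same as $(\varphi,\Gamma_K)$-modules over the relative Robba ring, and $\RG(X,M)$ is computed by the Herr complex; see \cite[\S\S5, 7]{kp} and \cite[\S\S3--4]{mikami1}. The comparison is induced by inclusions of period rings, so it respects cup products. By \cite[Theorem~4.4.8]{kpx}, $\RG_\Iw(X,M)$ is then the complex $\rmC_\psi^\bullet(M)$.
\end{remark}

\subsection{Singular spaces}

\begin{lemma}\label{L:blowup}
Let $X$ be proper of dimension $n$. There are a smooth proper space $X'$ of dimension $n$ and proper spaces $Z,Z'$ of dimension less than $n$, all over $X$, such that for every abelian sheaf $N$ on $X_v$ there is a natural distinguished triangle
\[
\RG(X_v,N)\to\RG(X'_v,N)\oplus\RG(Z_v,N)\to\RG(Z'_v,N).
\]
The same holds after base change from $\pt$ to any perfectoid space.
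\end{lemma}
\begin{proof}
The site does not see nilpotents, so assume $X$ reduced. Let $Z$ be the singular locus, $X'\to X$ a resolution which is an isomorphism outside $Z$ \cite{temkin2}, and $Z'$ the preimage of $Z$. The maps $X'\to X$ and $X'\sqcup(Z'\times_ZZ')\to X'\times_XX'$ are proper and surjective, hence epimorphisms of $v$-sheaves. It follows that $X$ is the pushout of $X'\hookleftarrow Z'\to Z$. So the sequence of free abelian sheaves $0\to\ZZ[Z']\to\ZZ[X']\oplus\ZZ[Z]\to\ZZ[X]\to0$ is exact, and remains so after base change. Apply $\RHom(-,N)$.
\end{proof}

\section{Compactness of restriction}\label{S:compact}

\subsection{Complexes of Banach modules}

\begin{notation}
Let $B$ be a Banach algebra. Call a Banach $B$-module \emph{projective} if it is a summand of a completed direct sum of copies of $B$. By the open mapping theorem, maps out of such a module lift along continuous surjections of Banach modules.

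Let $\bbD_{\mathrm{Ban}}(B)$ be the homotopy category of complexes of Banach $B$-modules, localized at the quasi-isomorphisms. By the lifting property, the homotopy category of bounded complexes of projective Banach modules embeds fully faithfully in it. Denote the essential image by $\bbP(B)$. It is a triangulated subcategory, and it is closed under summands by \cite[Theorem~2.8]{bs}. A homomorphism $B\to B'$ induces an exact functor $\wotimes_BB':\bbP(B)\to\bbP(B')$.

A map of projective Banach modules is \emph{compact} if it is a norm limit of maps factoring through finite free modules. Compact maps form a closed two-sided ideal. Let $q$ be the exact functor from $\bbP(B)$ to the homotopy category of bounded complexes in the quotient by this ideal.
\end{notation}

\begin{lemma}\label{L:fredholm}
If $P\in\bbP(B)$ and $qP=0$, then $P$ is isomorphic to a bounded complex of finite projective $B$-modules.
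\end{lemma}
\begin{proof}
Let $P$ be a complex of projectives in degrees $[a,b]$. We induct on $b-a$. There is a map $h$ with $1-\partial h-h\partial$ compact. In degree $b$ we can thus write $1=\partial h+f+\delta$, where $f$ factors through a map $B^k\to P^b$ and $\|\delta\|<1$. Then $\partial h+f$ is bijective, so $P^{b-1}\oplus B^k\to P^b$ is surjective, hence split. If $a=b$ we are done. Otherwise the cone of $B^k[-b]\to P$ is homotopy equivalent to a complex of projectives in degrees $[a,b-1]$. It is killed by $q$, so the induction hypothesis applies to it.
\end{proof}

\begin{construction}\label{C:cech}
Let $M$ be a family on $X$ over $A$, and let $U$ be an open of $X$. We treat two cases in parallel.
\begin{itemize}
\item In the \emph{arithmetic case}, $B=A$ and $\rmC(U,I)=\RG(U_v,M^I)$. \emph{Base change} refers to a homomorphism $A\to A'$.
\item In the \emph{geometric case}, $I$ is fixed, $B=\BB_A^I(C)$, and $\rmC(U,I)=\RG(\overline U_v,M^I)$. \emph{Base change} refers to a homomorphism $B\to\BB_{A'}^{I'}(S)$, where $I'\subseteq I$ and $S$ is affinoid perfectoid over $C$.
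\end{itemize}
We make $\rmC(U,I)$ an object of $\bbD_{\mathrm{Ban}}(B)$. Cover $U$ (resp.\ $\overline U$) by finitely many test objects, each mapping into an affinoid open of $X$. Products of test objects over $\pt$ or $\Spa C$ are test objects, since $\Spa F\times_\pt\Spa F=\Spa F\times\Gamma$. The fiber products occurring in the \v Cech nerve are Zariski closed in these, as $X$ is separated, so they are test objects too. The \v Cech complex is therefore a complex of Banach $B$-modules which computes $\rmC(U,I)$.

Two covers are compared through their union. Given finitely many opens, we may add to the cover of each one the covers of those it contains, which makes all restriction maps commute strictly. In particular the Mayer--Vietoris triangles, and the triangle defining \eqref{E:cohomology}, are distinguished in $\bbD_{\mathrm{Ban}}(B)$ and compatible with restriction.
\end{construction}

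\subsection{Toric opens}

\begin{hypothesis}
For the rest of this section, $X$ is smooth and proper of pure dimension $n$.
\end{hypothesis}

\begin{defn}
For $\rho\geq0$ in $\ZZ[1/p]$, let $\TT_\rho$ be the polyannulus over $\Qp$ given by $|\bar\pi^\sharp|^\rho\leq|x_i|\leq|\bar\pi^\sharp|^{-\rho}$ for $i=1,\dots,n$. An open $U\subseteq X$ is \emph{toric} if some open, which is a neighborhood of $U$, has a finite \'etale map to some $\TT_{\rho_0}$ with $\rho_0>0$ under which $U$ is the preimage of $\TT_0$. We then write $U_\rho$ for the preimage of $\TT_\rho$. The $U_\rho$ with $\rho>0$ form a neighborhood basis of $U$. The empty set is toric.
\end{defn}

\begin{lemma}\label{L:toric}
Let $\mathcal U$ be a class of opens of $X$ which contains the toric opens, and which contains $U\cup V$ whenever it contains $U$, $V$, and $U\cap V$. Then $\mathcal U$ contains every open.
\end{lemma}
\begin{proof}
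By induction, a finite union lies in $\mathcal U$ if all intersections of one or more of its members do. Call $U$ \emph{small} if it is a rational subdomain of an affinoid neighborhood $W$ of $U$ in $X$, and $\Omega^1_U$ has a basis $dw_1,\dots,dw_n$ with $|w_i|\leq1$. Intersections of small opens are small. As $X$ is smooth and proper, every open is a finite union of small ones. So it suffices to treat a small $U$.

Following \cite{achinger}, choose a Noether normalization $(y_i)$ from $U$ to the unit polydisc, and put $z_i=y_i^{p^k}+pw_i$. The map $(z_i)$ is finite, since finiteness is detected on reductions \cite[6.3.5/1]{bgr}. It is \'etale for $k$ large, since $p^{-1}dz_i\to dw_i$. Cover $U$ by the $2^n$ rational subdomains given by $|z_i-c_i|=1$ for all $i$, where $c_i\in\{0,1\}$. The polynomial $z(z-1)^p$ defines a finite \'etale map from $\{|z|=|z-1|=1\}$ to the unit circle. Hence each intersection $V$ of these subdomains is small and has a finite \'etale map $f:V\to\TT_0$. We claim that $V$ is toric.

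Functions defined near $V$ are dense in $\calO(V)$, and a small perturbation of $f$ is still finite \'etale. So we may assume that $f$ extends to an \'etale map $O'\to(\mathbb G_m^{\mathrm{an}})^n$ of Berkovich spaces, where $O'\supseteq V$ is topologically open in $X$. Since $V\to\TT_0$ has no boundary, $V$ is topologically open in $f^{-1}(\TT_0)$ \cite[Proposition~1.5.5]{berkovich}. Choose a topologically open $O\supseteq V$ whose closure $\overline O$ is a compact subset of $O'$ meeting $f^{-1}(\TT_0)$ only in $V$. The compact set $f(\overline O\setminus O)$ misses $\TT_0$, hence misses $\TT_\rho$ for some $\rho>0$. Then $O\cap f^{-1}(\TT_\rho)$ is a compact neighborhood of $V$ which is \'etale over $\TT_\rho$, and is therefore finite \'etale over it.
\end{proof}

\subsection{Cohomology of toric opens}

\begin{notation}\label{N:tower}
For $S$ affinoid perfectoid over $F$, let $\widetilde\TT_{\rho,S}\to\TT_\rho\times S$ be the $\Zp^n$-torsor of $p$-power roots of the $x_i$. Its tilt has the orthonormal basis $\bar\pi^{\rho|b|}(x^\flat)^b$ over $S^\flat$, where $b\in\ZZ[1/p]^n$ and $|b|=\sum|b_i|$. Write $x^b=[(x^\flat)^b]$. From the estimate $|[y+y']-[y]-[y']|_r\leq p^{-1}\max\{|y|,|y'|\}^r$ and successive approximation we get
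\begin{equation}\label{E:basis}
\BB^I(\widetilde\TT_{\rho,S})=\widehat{\bigoplus}_b\,\BB^I(S)\cdot[\bar\pi]^{\rho|b|}x^b,
\end{equation}
the basis being orthonormal for each $|\cdot|_r$.

In the arithmetic case take $S=\Spa F$ and $G=\Zp^n\rtimes\Gamma$. In the geometric case take $S=\Spa C$ and $G=\Zp^n$. Then $\widetilde\TT_{\rho,S}$ is a $G$-torsor over $\TT_\rho$ (resp.\ $\overline\TT_\rho$). Put $\calS=\BB^I_A(\widetilde\TT_{\rho,S})$; it is a projective Banach $B$-module. The $i$th generator $\tau_i$ of $\Zp^n$ multiplies $x^b$ by $[\varepsilon]^{b_i}$, and $\Gamma$ fixes $x^b$.

Let $G_m\subseteq G$ be the open subgroup generated by the $\tau_i^{p^m}$ and, in the arithmetic case, $\gamma_m$. For a Banach representation $N$ of $G$ we define a complex $\rmK_m(N)$. In the geometric case it is the Koszul complex of the operators $\tau_i^{p^m}-1$. In the arithmetic case it is the mapping fiber of $\widetilde\gamma-1$ on this Koszul complex, where $\widetilde\gamma$ acts on the term indexed by $J\subseteq\{1,\dots,n\}$ as
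\[
\widetilde\gamma=\prod_{i\in J}v_m(\tau_i^{p^m})\cdot\gamma_m,\qquad v_m(T)=\frac{T-1}{T^{1+p^m}-1}\in1+(p,T-1)^m\Zp[\![T-1]\!].
\]
This complex comes from a finite free resolution of $\Zp$ over $\Zp[\![G_m]\!]$ (compare \cite{morita}). So it is naturally and continuously homotopy equivalent to the complex of continuous cochains of $G_m$ in $N$.

Finally fix $\rho'<\rho$. Fix $I'$ in the interior of $I$ in the arithmetic case, and put $I'=I$ in the geometric case. A prime marks the objects formed with $(\rho',I')$, and $\res$ denotes restriction to them.
\end{notation}

\begin{lemma}\label{L:homotopy}
For $m$ large, there are $B$-linear operators $h_m$ and $\Pi_m$ on $\rmK_m(\calS)$, and compatibly on $\rmK_m(\calS')$, with the following properties.
\begin{itemize}
\item[(a)] We have $1-\partial h_m-h_m\partial=\Pi_m$.
\item[(b)] On both complexes, $\|h_m\|$ is bounded independently of $m$.
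\item[(c)] The map $\res\circ\Pi_m$ is compact.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume $A=\Qp$. We work on each of the $G$-stable summands $\BB^I(S)x^b$ of \eqref{E:basis}, with bounds for $|\cdot|_r$ at the endpoints $r$ of $I$ and $I'$ that do not depend on $b$.

Suppose $p^mb_i\notin\ZZ$ for some $i$, and take the first such $i$. Then $\tau_i^{p^m}-1$ acts by $[\varepsilon]^{p^mb_i}-1$. This element divides $\pi$ in $W(F^{\flat\circ})$, so it has an inverse of norm at most $p$. Hence the Koszul complex has a contraction of norm at most $p$. As $\|\widetilde\gamma\|\leq1$, the mapping fiber of $\widetilde\gamma-1$ inherits a contraction of norm at most $p^2$. We let $h_m$ be this contraction and put $\Pi_m=0$.

Suppose $p^mb\in\ZZ^n$. In the geometric case put $h_m=0$ and $\Pi_m=1$. In the arithmetic case, the $\tau_i^{p^m}$ act by integral powers of $1+\pi$, so $\Pi_m=T_m$ commutes with $G_m$. Moreover $\|\widetilde\gamma-\gamma_m\|\leq p^{-rm}$. By Lemma~\ref{L:period}(5), for $m$ large $\widetilde\gamma-1$ is invertible on the Koszul complex of $(\Ker T_m)x^b$, with uniformly bounded inverse. This inverse contracts the mapping fiber. We let $h_m$ be this contraction composed with $1-T_m$.

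It remains to check (c). In the geometric case, the image of $\Pi_m$ has the basis \eqref{E:basis} with $b$ in the lattice $p^{-m}\ZZ^n$. Restriction is diagonal with entries $[\bar\pi]^{(\rho-\rho')|b|}$, which tend to zero. In the arithmetic case, the image has the orthogonal basis $\pi_m^kx^b$ over $\Qp$, with $(k,b)\in\ZZ\times p^{-m}\ZZ^n$. The base-$p$ logarithm of the norm of $\pi_m^kx^b$ is the maximum of the linear form $b\cdot y-rk/p^m$ on the polytope
\[
Q=\{(r,y)\in I\times\mathbb R^n:|y_i|\leq\rho r\}.
\]
Since $Q'$ lies in the interior of $Q$, the ratio of the norms in $\calS'$ and in $\calS$ tends to zero.
\end{proof}

\begin{prop}\label{P:local}
Let $U$ be a toric open and $0\leq\rho\leq\rho_0$.
\begin{itemize}
\item[(1)] The complex $\rmC(U_\rho,I)$ lies in $\bbP(B)$ and commutes with base change.
\item[(2)] The functor $q$ kills the restriction map $\rmC(U_\rho,I)\to\rmC(U_{\rho'},I')$.
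\end{itemize}
\end{prop}
\begin{proof}
Put $N=M^I(U_\rho\times_{\TT_\rho}\widetilde\TT_{\rho,S})$. By Lemma~\ref{L:period}(1) and (3), $N$ is a finite projective $\calS$-module with a continuous semilinear $G$-action, $N'=N\otimes_\calS\calS'$, and $\rmC(U_\rho,I)$ is the continuous cochain complex of $G$ in $N$. By restriction and corestriction, the latter is a natural summand of $\rmK_m(N)$ in $\bbD_{\mathrm{Ban}}(B)$. The complex $\rmK_m(N)$ is bounded with projective terms, and it commutes with base change by \eqref{E:basis}. This proves (1). It also reduces (2) to the map $\res:\rmK_m(N)\to\rmK_m(N')$ for a single $m$.

Choose $\calS$-linear maps $\alpha:N\to\calS^k$ and $\beta:\calS^k\to N$ with $\beta\alpha=1$. The elements of $G$ act by uniformly bounded operators. As $g\to1$, the $\calS$-linear maps $g\alpha g^{-1}$ and $g\beta g^{-1}$ tend to $\alpha$ and $\beta$ on finite sets of generators, hence in operator norm. So there are $\epsilon_m\to0$ such that the commutators of $\alpha$ and $\beta$ with every element of $\Zp[\![G_m]\!]$ have norm at most $\epsilon_m$. This applies to the entries of the differential of $\rmK_m$, and it holds over $\calS'$ as well.

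Put $h=\beta h_m\alpha$, and consider the chain map $u=1-\partial h-h\partial$ on $\rmK_m(N)$. By Lemma~\ref{L:homotopy}(a),
\[
u=\beta\Pi_m\alpha+\delta,\qquad\delta=(\beta\partial-\partial\beta)h_m\alpha+\beta h_m(\partial\alpha-\alpha\partial).
\]
The same formula defines $\delta'$ on $\rmK_m(N')$, and by (b) we can fix $m$ with $\|\delta'\|<1$. Modulo compact maps, (c) gives $\res\circ u\equiv\delta'\circ\res$, whence $\res\circ u^j\equiv\delta'^j\circ\res$ for all $j$. Thus $\sigma=\sum_{j\geq0}\res\circ u^j$ converges in the Banach space of maps modulo compact maps. It is a chain map in the quotient category, and there $\res=\sigma(1-u)=\partial\sigma h+\sigma h\partial$. So $q(\res)=0$.
\end{proof}

\section{Finiteness of cohomology}\label{S:finiteness}

In this section we prove the theorem of the introduction, assuming Theorem~\ref{T:key} below. Its proof is given in \S\ref{S:proof} and uses nothing from the present section.

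\subsection{Banach and Fr\'echet coefficients}

\begin{theorem}\label{T:key}
Let $X$ be proper, let $A\to A'$ be a homomorphism of Banach algebras, and let $M$ be a family on $X$ over $A$.
\begin{itemize}
\item[(1)] The complex $\RG(X,M)$ is perfect over $A$, and $\RG(X,M)\Lotimes_AA'\cong\RG(X,M_{A'})$.
\item[(2)] The complex $\RG(\overline X_v,M^I)$ is perfect over $\BB_A^I(C)$. For $I'\subseteq I$ and $S$ affinoid perfectoid over $C$, its derived base change to $\BB_{A'}^{I'}(S)$ is $\RG((X\times S)_v,M_{A'}^{I'})$.
\end{itemize}
\end{theorem}

This gives perfectness over each $\Lambda_j$. To pass to the limit we need a uniform bound. We freely use the basic properties of coadmissible modules \cite[\S3]{st}.

\begin{lemma}\label{L:stein}
Let $A$ be affinoid, and let $P$ be a bounded complex of $\Lambda_A$-modules with coadmissible cohomology. Suppose that $P\otimes\Lambda_j\in\bbD_\perf^{[a,b]}(\Lambda_j)$ for all $j$. Suppose also that $\dim_LH^*(P\Lotimes L)\leq c$ for a constant $c$ and all residue fields $L$ at maximal ideals of all the $\Lambda_j$. Then $P\in\bbD_\perf^{[a,b]}(\Lambda_A)$.
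\end{lemma}
\begin{proof}
The fibers of $H^b(P)\otimes\Lambda_j$ have dimension at most $c$. By Forster's theorem \cite{forster}, this module has $c+\dim A+1$ generators. Now $\Lambda_A$ is the ring of functions on an open disc over the affinoid algebra $A[(\Gamma_K)_{\mathrm{tors}}]$. So \cite[Proposition~2.1.13 and Remark~2.1.14]{kpx} apply: a coadmissible module with a bounded number of generators on closed discs is finitely generated, and it is projective if it is so on closed discs. This settles the case $a=b$. Otherwise choose $\Lambda_A^k[-b]\to P$ surjective on $H^b$. Its cone satisfies the hypotheses with $[a,b-1]$ and $c+k$, and we conclude by induction.
\end{proof}

\subsection{Cohomology with field coefficients}

\begin{hypothesis}
In this subsection $A=\Qp$ and $B=\BB^{I_0}(C)$, so that $B/t=C$.
\end{hypothesis}

\begin{defn}
A complex $H=(H_0\rightrightarrows H_1)$ of $\calR$-modules on $\sfF(\pt)$ is \emph{coherent} if the following hold: $P=\RG((\Spa C)_v,H_0)$ is perfect over $B$; the restriction of $H_0$ to $\Spa C$ is $P\Lotimes_B\BB^{I_0}$; and each of the two arrows identifies $H_1$ with the derived base change of $H_0$. We put $H_C=P\Lotimes_BC$. Coherent complexes are perfect, and they are stable under cones and duals.

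For $f:X\to\pt$ proper and $M$ on $X$, Theorem~\ref{T:key}(2) shows that $\bbR f_*M$ is coherent, with $(\bbR f_*M)_C=\RG(\overline X_v,M/t)$.
\end{defn}

\begin{lemma}\label{L:coherent}
Let $H$ be coherent.
\begin{itemize}
\item[(1)] If $H^i(H_C)=0$, then the $i$th cohomology sheaf of $H$ vanishes. If $H_C$ has no cohomology above degree $b$, then $\RG(\pt,H)$ has none above degree $b+2$.
\item[(2)] We have $\chi(\RG(\pt,H))=-\chi(H_C)$ and $\dim_{\Qp}H^*(\pt,H)\leq5\dim_CH^*(H_C)$.
\item[(3)] The pairing $\RG(\pt,H)\otimes\RG(\pt,H^\vee(1))\to\RG(\pt,\calR(1))\to\Qp[-2]$ is perfect.
\end{itemize}
\end{lemma}
\begin{proof}
Each $H^i(P)$ is a finite $B$-module with a semilinear Galois action. By Lemma~\ref{L:period}(4), it is a direct sum of $d_i$ copies of $B$ and $g_i$ nonzero modules $B/t^a$. We have $d_i+g_i\leq\dim H^i(H_C)$ and $\chi(H_C)=\sum(-1)^id_i$. The $i$th cohomology sheaf of $H$ is accordingly an extension of a locally free module $N$ of rank $d_i$ by a module $W$ killed by a power of $t$.

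The module $N$ is an equivariant vector bundle on the Fargues--Fontaine curve, that is, a $(\varphi,\Gamma)$-module over the Robba ring \cite{berger,ff}. By Liu's theorem \cite{liu} and Remark~\ref{R:point}, its cohomology lies in degrees $[0,2]$, has Euler characteristic $-d_i$, and satisfies duality. Since $\dim H^0(N)\leq d_i$, and dually $\dim H^2(N)\leq d_i$, the total dimension is at most $5d_i$.

Each $t^jW/t^{j+1}W$ is a continuous semilinear Galois representation over $C$. By Sen's theory \cite{sen}, its cohomology lies in degrees $0$ and $1$. The two groups have the same dimension, which is at most the multiplicity of $0$ as a Sen weight. Now $t^jW/t^{j+1}W$ is a quotient of $(W/tW)(j)$, and $W/tW$ has dimension $g_i$. So these multiplicities add up over all $j$ to at most $g_i$. Thus the cohomology of $W$ has Euler characteristic $0$ and total dimension at most $2g_i$, whatever the length of $W$. The hypercohomology spectral sequence now gives (1) and (2).

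The perfect complexes satisfying (3) form a thick subcategory. It contains the locally free modules, hence $V\otimes\calR/t$ for every $p$-adic representation $V$. It remains to see that it contains every semilinear representation $W$ over $C$. Over a large finite extension $L$ of $\Qp$, Sen's theory makes $W$ a successive extension of representations $C(\eta)$, where $\eta=\exp(w\log\chi_{\mathrm{cyc}})$ with $w\in L$. Each of these is a summand of $L(\eta)\otimes_{\Qp}C$. Since $W$ is a summand of the induction of its restriction to $L$, the claim follows.
\end{proof}

We use the primitive comparison theorem $H^i_\et(Y,\Qp)\otimes C\cong H^i(Y_v,\Ohat)$ for smooth proper $Y$ over $C$ \cite{scholze}.

\begin{lemma}\label{L:vbundle}
Let $Y$ be connected, smooth, and proper of dimension $n$ over $C$, and let $\calE$ be a vector bundle on $Y_v$.
\begin{itemize}
\item[(1)] The cohomology of $\calE$ vanishes above degree $2n$, the space $H^{2n}(Y_v,\Ohat)$ is one-dimensional, and the cup product $H^i(Y_v,\calE)\times H^{2n-i}(Y_v,\calE^\vee)\to H^{2n}(Y_v,\Ohat)$ is perfect.
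\item[(2)] We have $\chi(Y_v,\calE)=\rank\calE\cdot\chi(H^*_\et(Y,\Qp))$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Let $\nu:Y_v\to Y_\et$ be the projection. We use Faltings's local correspondence \cite{faltings}, \cite[\S\S4--5]{heuer}. It says that \'etale locally, on an affinoid $U$ with a chart to a torus, $\calE$ comes from a finite free $\calO(U)$-module $V$ with a linear action of $\Zp^n$ close to the trivial one, and that $\bbR\nu_*\calE$ and $\bbR\nu_*\calE^\vee$ are computed there by the group cohomology of $V$ and $V^\vee$. So these complexes are locally Koszul complexes, perfect in degrees $[0,n]$. By the self-duality of the Koszul complex, the cup product
\[
\bbR\nu_*\calE\Lotimes\bbR\nu_*\calE^\vee\to\bbR^n\nu_*\Ohat[-n]\cong\Omega_Y^n[-n]
\]
is perfect. Now apply \'etale descent for coherent sheaves and Serre duality \cite{vdp}.

(2) By \cite{heuer}, there is a Higgs bundle $E$ on $Y$ of the same rank as $\calE$ whose Dolbeault complex $E\otimes\Omega_Y^\bullet$ computes the cohomology of $\calE$. Hence
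\[
\chi(Y_v,\calE)=\sum_i(-1)^i\chi(Y,E\otimes\Omega_Y^i).
\]
By flattening \cite{bl}, there is a flat formal model of $Y$ over $\calO_C$ to which $E$ and $\Omega^1_Y$ extend as vector bundles. Its special fiber $Y_0$ is a proper scheme of dimension $n$ \cite{temkin1}; let $E_0$ and $\Omega_0$ be the reductions of the two bundles. The cohomology of a vector bundle on the model is a perfect complex over $\calO_C$, so Euler characteristics can be computed on $Y_0$. The Riemann--Roch theorem for proper schemes \cite[Corollary~18.3.1]{fulton} turns the sum into
\[
\int_{Y_0}\mathrm{ch}(E_0)\cdot\sum_i(-1)^i\mathrm{ch}(\wedge^i\Omega_0)\cap\mathrm{Td}(Y_0).
\]
As $\Omega_0$ has rank $n$, the middle factor has no terms of degree below $n$. So $\mathrm{ch}(E_0)$ may be replaced by its rank, which gives $\chi(Y_v,\calE)=\rank\calE\cdot\sum_i(-1)^i\chi(Y,\Omega^i_Y)$. The case $\calE=\Ohat$ identifies the last sum.
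\end{proof}

\begin{construction}\label{C:trace}
Let $f:X\to\pt$ be smooth and proper of pure dimension $n$. The map $\RG_\et(\overline X,\Qp)\otimes B\to\RG(\overline X_v,\BB^{I_0})$ is a quasi-isomorphism modulo $t$. The kernels and cokernels of the induced maps on cohomology are thus finite $B$-modules with Galois action which vanish locally at $t$. They are zero by Lemma~\ref{L:period}(4). Hence $\bbR^if_*\calR=H^i_\et(\overline X,\Qp)\otimes\calR$, and this vanishes for $i>2n$.

There is a Galois-equivariant trace $H^{2n}_\et(\overline X,\Qp(n))\to\Qp$ which is an isomorphism on each connected component \cite{llz}. It induces $\bbR f_*\calR(n)\to\calR[-2n]$. Combining this with Tate's trace, we obtain
\[
\mathrm{Tr}_X:\RG(X,\calR(n+1))\to\Qp[-2n-2].
\]
\end{construction}

\begin{prop}\label{P:field}
Let $X$ be proper of dimension $n$ over $K$, and let $M$ have rank $d$.
\begin{itemize}
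\item[(1)] We have $\dim_{\Qp}H^*(X,M)\leq5\dim_CH^*(\overline X_v,M/t)$.
\item[(2)] The groups $H^i(X,M)$ vanish for $i\notin[0,2n+2]$, and their Euler characteristic is $-[K:\Qp]\,d\,e(X)$.
\item[(3)] If $X$ is smooth of pure dimension $n$, the cup product and $\mathrm{Tr}_X$ give a perfect pairing between $H^i(X,M)$ and $H^{2n+2-i}(X,M^*)$.
\end{itemize}
\end{prop}
\begin{proof}
Put $H=\bbR f_*M$. Part (1) is Lemma~\ref{L:coherent}(2). For smooth $X$, part (2) follows from Lemmas~\ref{L:coherent} and~\ref{L:vbundle}. The general case follows by induction on $n$ from Lemma~\ref{L:blowup}, applied both to $M$ and to the constant sheaves $\ZZ/p^k$.

For (3), the cup product and Construction~\ref{C:trace} give a map $\bbR f_*(M^\vee(n))[2n]\to H^\vee$. Its cone $Q$ is coherent, and $Q_C=0$ by Lemma~\ref{L:vbundle}(1). So $Q=0$ by Lemma~\ref{L:coherent}(1). Now apply Lemma~\ref{L:coherent}(3) to $H$.
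\end{proof}

\subsection{The main results}

\begin{hypothesis}
In this subsection, $X$ is proper of dimension $n$ over $K$, the algebra $A$ is affinoid, and $M$ is a family of rank $d$ on $X$ over $A$.
\end{hypothesis}

\begin{theorem}\label{T:galois}
The complex $\RG(X,M)$ lies in $\bbD_\perf^{[0,2n+2]}(A)$, commutes with base change, and has Euler characteristic $-[K:\Qp]\,d\,e(X)$. If $X$ is smooth of pure dimension $n$, then $\RG(X,M^*)\cong\RHom_A(\RG(X,M),A)[-2n-2]$.
\end{theorem}
\begin{proof}
Perfectness and base change are Theorem~\ref{T:key}(1). In particular $\RG(X,\calR_A(n+1))=\RG(X,\calR(n+1))\otimes A$. So in the smooth case, the cup product and $\mathrm{Tr}_X\otimes A$ define the duality map, compatibly with base change.

The amplitude and the Euler characteristic of a perfect complex, and the invertibility of a map of perfect complexes, can be tested at maximal ideals. We may therefore assume that $A=L$ is a finite extension of $\Qp$. Regard $M$ as a family of rank $d[L:\Qp]$ over $\Qp$. The trace of $L/\Qp$ identifies its duals over $L$ and over $\Qp$, and an $L$-bilinear pairing is perfect if its trace is. So Proposition~\ref{P:field} applies.
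\end{proof}

\begin{theorem}\label{T:iwasawa}
The complex $\RG_\Iw(X,M)$ lies in $\bbD_\perf^{[0,2n+2]}(\Lambda_A)$, commutes with affinoid base change, and has Euler characteristic $-[K:\Qp]\,d\,e(X)$. If $X$ is smooth of pure dimension $n$, then $\RG_\Iw(X,M^*)\cong\RHom_{\Lambda_A}(\RG_\Iw(X,M),\Lambda_A)^\iota[-2n-2]$.
\end{theorem}
\begin{proof}
Put $P=\RG_\Iw(X,M)$ and $P_j=\RG(X,\Dfm_j(M))$. By Theorem~\ref{T:galois} and the flatness of $\Lambda_{j+1}\to\Lambda_j$, the modules $H^i(P_j)$ form a coherent sheaf. So $\bbR^1\varprojlim H^i(P_j)=0$, each $H^i(P)$ is coadmissible, and $P\otimes_{\Lambda_A}\Lambda_j\cong P_j$.

By Theorem~\ref{T:key}(2), represent $\RG(\overline X_v,M^{I_0})$ by a bounded complex $Q$ of finite projective $\BB^{I_0}_A(C)$-modules, with $g$ generators in total. Let $L$ be the residue field at a maximal ideal of some $\Lambda_j$, and let $N$ be the fiber of $\Dfm_j(M)$ there. The cyclotomic torsor is trivial over $\overline X$, so $N$ and $M_L$ become isomorphic on $\overline X$. Thus $\RG(\overline X_v,N^{I_0})$ is represented by $Q\otimes_AL$, which has $g[L:\Qp]$ generators over $\BB^{I_0}(C)$. Applying Proposition~\ref{P:field}(1) to $N$, regarded over $\Qp$, we find
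\[
\dim_LH^*(P\Lotimes L)=\dim_LH^*(X,N)\leq5g.
\]
This bound depends neither on $j$ nor on the maximal ideal. By Lemma~\ref{L:stein}, $P$ lies in $\bbD_\perf^{[0,2n+2]}(\Lambda_A)$. Its Euler characteristic is that of the $P_j$.

A perfect complex over $\Lambda_A$ has coadmissible cohomology. Applied to cones, this shows that a map of perfect complexes is an isomorphism once it is so over every $\Lambda_j$. Applied to $\RHom$, it shows that a map of perfect complexes is the same as a compatible system of maps over the $\Lambda_j$. Base change and duality therefore follow from Theorem~\ref{T:galois} for the families $\Dfm_j(M)$, because $\Dfm_j(M)^*=\Dfm_j(M^*)^\iota$.
\end{proof}

Theorems~\ref{T:galois} and~\ref{T:iwasawa} together are the theorem of the introduction.

\begin{remark}\label{R:sharp}
If $X$ is the closed unit disc, then $H^0(X,\calR/t)=\calO(X)$ is infinite-dimensional. So one of the rank one objects $\calR$ and $t\calR$ has infinite-dimensional cohomology. If $X$ is the union of two projective lines over $\Qp$ meeting at a point, then $H^0(X,\calR)=\Qp$, whereas $H^4(X,\calR(2))=\Qp^2$ by Lemma~\ref{L:blowup}. A duality theorem for singular spaces would thus need a dualizing complex, and we do not prove one.
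\end{remark}

\section{Proof of the finiteness theorem}\label{S:proof}

We now prove Theorem~\ref{T:key}, keeping the two cases of Construction~\ref{C:cech}.

\subsection{Preliminary reductions}

Perfectness and compatibility with base change pass from two terms of a distinguished triangle to the third. By Lemma~\ref{L:blowup} and induction on the dimension, we may assume that $X$ is smooth. We may also assume that it is connected, so that \S\ref{S:compact} applies.

\begin{lemma}\label{L:projective}
For every open $U$ of $X$, the complex $\rmC(U,I)$ lies in $\bbP(B)$ and commutes with base change.
\end{lemma}
\begin{proof}
By Proposition~\ref{P:local}(1) and the Mayer--Vietoris triangle, the opens with this property satisfy the hypotheses of Lemma~\ref{L:toric}.
\end{proof}

By \eqref{E:cohomology}, the same holds for $\RG(X,M)$. On a bounded complex of finite projective modules, completed base change is derived base change. In view of Lemma~\ref{L:fredholm}, it remains to prove that $q\,\RG(X,M)=0$ in the arithmetic case and that $q\,\rmC(X,I)=0$ in the geometric case.

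\subsection{D\'evissage}

\begin{defn}
A filtered direct system is \emph{essentially zero} if each of its terms is killed by some transition map. We call $(U,I)$ \emph{negligible} if the system $q\,\rmC(V,J)$ is essentially zero, where $V$ runs over the opens which are neighborhoods of $U$. Here $J$ runs over the intervals containing $I$ in their interior in the arithmetic case, and $J=I$ in the geometric case.
\end{defn}

\begin{lemma}\label{L:ghost}
Let $P'_\lambda\to P_\lambda\to P''_\lambda$ be a filtered direct system of distinguished triangles. If $(P'_\lambda)$ and $(P''_\lambda)$ are essentially zero, then so is $(P_\lambda)$.
\end{lemma}
\begin{proof}
Given $\lambda$, choose $\mu$ with $P''_\lambda\to P''_\mu$ zero. Then $P_\lambda\to P_\mu$ factors through $P'_\mu$, which a further transition map kills.
\end{proof}

\begin{lemma}\label{L:negligible}
Every pair $(U,I)$ is negligible.
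\end{lemma}
\begin{proof}
For toric $U$ this is Proposition~\ref{P:local}(2). Suppose it holds for $U_1$, $U_2$, and $U_1\cap U_2$. As $V_i$ runs over the neighborhoods of $U_i$, the sets $V_1\cup V_2$ and $V_1\cap V_2$ run over neighborhood bases of $U_1\cup U_2$ and $U_1\cap U_2$, by compactness. Apply Lemma~\ref{L:ghost} to the images under $q$ of the triangles
\[
\rmC(V_1\cap V_2,J)[-1]\to\rmC(V_1\cup V_2,J)\to\rmC(V_1,J)\oplus\rmC(V_2,J).
\]
This shows that $(U_1\cup U_2,I)$ is negligible, and Lemma~\ref{L:toric} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:key}]
The only neighborhood of $X$ is $X$. In the geometric case, Lemma~\ref{L:negligible} therefore says that $q\,\rmC(X,I)=0$.

In the arithmetic case, let $[s,r]$ run over the intervals containing $I_0$ in their interior, so that $[s,r/p]$ shrinks to $I_1$. In the triangles
\[
\rmC(X,[s,r/p])[-1]\to\RG(X,M)\to\rmC(X,[s,r]),
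\]
the outer terms become essentially zero after applying $q$. By Lemma~\ref{L:ghost}, so does the middle term. Its transition maps are isomorphisms by Lemma~\ref{L:independent}. Hence $q\,\RG(X,M)=0$.
\end{proof}

\section{Towers}\label{S:towers}

We end by applying Theorem~\ref{T:key} with noncommutative coefficients.

\subsection{Families attached to representations}

\begin{lemma}\label{L:descent}
Let $\widetilde X\to X$ be a pro-\'etale torsor under a profinite group $G$, let $A$ be a Banach algebra, and let $\varrho:G\to\mathrm{GL}_d(A)$ be continuous. Then
\[
\bbD(\varrho)^I(S)=\big(\BB_A^I(S\times_X\widetilde X)^d\big)^G,
\]
with the action twisted by $\varrho$, defines a family on $X$ over $A$. Its formation commutes with base change in $A$.
\end{lemma}
\begin{proof}
Put $\widetilde S=S\times_X\widetilde X$. Let $H'\subseteq H$ be open normal subgroups of $G$. By almost purity, there is a function $y$ on $(\widetilde S/H')^\flat$ with $|y|<2$ whose trace to $(\widetilde S/H)^\flat$ is $1$. The trace $z$ of $[y]$ satisfies $|z-1|_r\leq p^{-1}2^r<1$. So $[y]/z$ is a central element of $\BB_A^I(\widetilde S/H')$ with trace $1$ and norm at most $2$. This is the first Tate--Sen condition.

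The successive averaging of \cite[\S3.2]{bc} now shows that $\varrho|_H$ is a coboundary in $\mathrm{GL}_d(\BB_A^I(\widetilde S))$ as soon as $\varrho(H)$ is close enough to $1$. Hence $\BB^I_A(\widetilde S)^d$ has an $H$-invariant basis. By Lemma~\ref{L:period}(3) and Galois descent for $G/H$, its $G$-invariants form a finite projective $\BB_A^I(S)$-module. Both steps commute with base change in $S$, $I$, and $A$.
\end{proof}

Thus the main theorem applies to families of representations of the \'etale fundamental group of $X$, and to their tensor products with arbitrary relative $(\varphi,\Gamma)$-modules.

\subsection{Iwasawa cohomology along a $p$-adic Lie cover}

\begin{notation}
Let $\widetilde X\to X$ be a pro-\'etale torsor under a compact $p$-adic Lie group $G$; it need not come from an extension of $K$. By \cite[Theorem~5.1]{st}, the algebra of locally analytic distributions is a Fr\'echet--Stein algebra $D(G)=\varprojlim D_j$. Let $\varrho_j:G\to D_j^\times$ be the tautological homomorphism, which is continuous for the norm of $D_j$. For a family $M$ over $A$, let $M_j$ be the completed tensor product of $M$ and $\bbD(\varrho_j)$. It is a family over $A\wotimes D_j$.
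\end{notation}

\begin{theorem}\label{T:towers}
Let $X$ be proper. The complexes $\RG(X,M_j)$ are perfect over $A\wotimes D_j$, and they are compatible with derived base change in $A$ and in $j$. For $A=\Qp$, the cohomology groups of $\bbR\varprojlim_j\RG(X,M_j)$ are coadmissible $D(G)$-modules.
\end{theorem}
\begin{proof}
The first assertion is Theorem~\ref{T:key}(1) together with Lemma~\ref{L:descent}. The $D_j$ are noetherian with flat transition maps, so for $A=\Qp$ the groups $H^i(X,M_j)$ form a coherent sheaf for $D(G)$. By \cite[\S3]{st} their $\bbR^1\varprojlim$ vanishes, and their inverse limit is coadmissible.
\end{proof}

\end{document}
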